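# Derived raviolo coinvariants and the collision theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi, Kim and Young proved that the raviolo state-field map describes collisions of marked points in their underived coinvariants, for a simple Lie algebra at level zero on the affine line. They expected the same for derived coinvariants. We prove this, and extend it to arbitrary smooth modules, to all dg Lie conformal algebras on the line, and to current algebras on curves of every genus. We compute the derived coinvariants of induced modules. We also show that the underived identity reads $0=0$ whenever a colliding state contains a lowering operator, whereas the derived identity is nontrivial.

## 1. Introduction

### 1.1 Previous results

Garner and Williams [GW] introduced raviolo vertex algebras at the level of cohomology. Alfonsi, Kim and Young [AKY] constructed a cochain-level vacuum module $V$, a state-field map $Y$, a commutative dg algebra $A_N$ of derived functions on the ravioli configuration space, and an $A_N$-module of coinvariants. Their main theorem [AKY, §6] says that, for $b,b'\in V$,
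$$\iota\,[m_1\otimes\cdots\otimes m_{N-2}\otimes b'\otimes b]=(-1)^{|b||b'|}[m_1\otimes\cdots\otimes m_{N-2}\otimes Y(b,x)b'],\tag{1}$$
where $\iota$ is expansion in $x=z_N-z_{N-1}$.

They prove (1) for a finite-dimensional simple Lie algebra at level zero, on the affine line, with induced modules, in underived coinvariants. They remark that one should use derived coinvariants, and state the expectation that (1) holds in a suitable model of these [AKY, §5.3].

To my knowledge, (1) is the best previous result of this kind. Later work computes the cohomology of configuration spaces of $\mathbb A^n$ [FGY] and of $\mathbb R^{n'}\times\mathbb C^n$ [LYZ] in other models, including Arnold relations. I claim no novelty for such cohomology computations.

### 1.2 New results

We work in either of two settings, defined in §2.

* **(L)** The affine line, any dg Lie conformal algebra $R$, and any module $Q$ at infinity. This includes Kac–Moody and Virasoro algebras with their central terms, and free fields. The setting of [AKY] is a current algebra with $Q=\mathbb C$.
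* **(C)** Any smooth connected curve $\Sigma$, the level-zero current algebra of any dg Lie algebra $\mathfrak g$, and $Q=\mathbb C$.

Let $F_N$ be the complex of derived coinvariants of smooth modules $W_1,\dots,W_N$, and let $c_N$ be the canonical map into it. The symbol $\simeq$ between maps means chain homotopic.

**Theorem 1.** *In setting (L) or (C), let $N\ge2$, let $W_1,\dots,W_{N-1}$ be any smooth modules, and let $W_N=V$. Put $\mathbf W=Q\otimes W_1\otimes\cdots\otimes W_{N-1}$, and define*
$$\mathbf Y(\cdots\otimes m_{N-1}\otimes b)=(-1)^{|b||m_{N-1}|}\cdots\otimes Y(b,x)m_{N-1}.$$

*(a) Insertion of the vacuum is a quasi-isomorphism $j:A_N\otimes_{A_{N-1}}F_{N-1}\to F_N$.*

*(b) For any homotopy inverse $j^{-1}$ over $\mathbb C$,*
$$\iota\circ j^{-1}\circ c_N\ \simeq\ c_{N-1}\circ\mathbf Y\ :\ \mathbf W\otimes V\longrightarrow F_{N-1}\{\!\{x\}\!\}.$$

**Theorem 2.** *Let $W_k=\operatorname{Ind}M_k$ for all $k$, and put $M=\bigotimes_kM_k$.*

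*(a) In setting (L), the canonical map $e:A_N\otimes Q\otimes M\to F_N$ is a quasi-isomorphism. In setting (C), $F_N$ is quasi-isomorphic to the Lie algebra chain complex of $R\Gamma(\Sigma,\mathcal O)\otimes\mathfrak g$ with coefficients in $A_N\otimes M$.*

*(b) In setting (L), there are explicit chain maps*
$$\Phi_N:Q\otimes W_1\otimes\cdots\otimes W_N\to A_N\otimes Q\otimes M$$
*with $e\Phi_N\simeq c_N$. If $N\geq2$ and $M_N=\mathbb C$, they satisfy the equality*
$$\iota\circ\Phi_N=\Phi_{N-1}\circ\mathbf Y.$$

Theorem 2 proves the expectation of [AKY]: the free module $A_N\otimes M$ models the derived coinvariants, and (1) holds in it exactly. Passing to the underived quotient recovers (1). That quotient loses almost all the information.

**Theorem 3.** *In setting (L) with $N\ge2$, the underived coinvariant of $q\otimes m_1\otimes\cdots\otimes m_N$ vanishes whenever some $m_k$ lies in the image of a lowering operator.*

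In higher genus only level-zero current algebras are treated, and the collision formula is proved up to homotopy.

The main ingredient is a partial-fraction theorem that remains valid after tensoring with any $A_N$-module (§3). Splitting local into global and regular currents up to homotopy is the idea behind the homotopy Manin triples of [AY]. The filtration in §4 is the standard one for enveloping algebras; compare [BD, §4.8]. The maps $\Phi_N$ are an ordered version of the swapping procedure of [AKY, §7].

## 2. Definitions

We work over $\mathbb C$ with the Koszul sign rule. Restriction of forms means pullback.

### 2.1 Local objects

Let $\Omega=\mathbb C[v,dv]$, and let $\Omega_0$ be the ideal of forms vanishing at $v=0$ and $v=1$. We write $p(v)$ for $p(v,dv)$. For a complex $W$, put
$$W\{\!\{t\}\!\}=\bigl(W[[t]]\otimes\Omega\bigr)\oplus\bigl(t^{-1}W[t^{-1}]\otimes\Omega_0\bigr)=W\{\!\{t\}\!\}_+\oplus W\{\!\{t\}\!\}_-.$$
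In $W\{\!\{x\}\!\}$ the form variable is called $u$.

A dg Lie conformal algebra is a complex $R$ with chain maps $\partial$ and $a\otimes a'\mapsto a_{(n)}a'$, for $n\ge0$, satisfying the usual axioms [K, §2.7; CJL]. Let $K$ be a possibly nonunital commutative dg algebra with a degree-zero derivation $\partial$ commuting with $d$. The affinization
$$L(K)=(K\otimes R)/\operatorname{im}(\partial\otimes1+1\otimes\partial),\qquad [fa,f'a']=(-1)^{|a||f'|}\sum_n\frac{\partial^nf}{n!}f'\,a_{(n)}a',$$
is a dg Lie algebra, functorially in $K$. For the current algebra $R=\mathbb C[\partial]\otimes\mathfrak g$ it is $K\otimes\mathfrak g$.

Write $\mathfrak L=L(\mathbb C\{\!\{t\}\!\})=\mathfrak L_+\oplus\mathfrak n$. Elements of $\mathfrak n$ are the lowering operators. A dg module $W$ over $\mathfrak L$ or $\mathfrak L_+$ is *smooth* if, for each $m\in W$ and $a\in R$, the space $t^n\mathbb C\{\!\{t\}\!\}_+\otimes a$ kills $m$ for large $n$. For a smooth $\mathfrak L$-module $W$ and a commutative dg algebra $A$, the Lie algebra $L(A\{\!\{t\}\!\})$ acts termwise on $A\otimes W$.

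For a smooth $\mathfrak L_+$-module $M$, put
$$\operatorname{Ind}M=U(\mathfrak L)\otimes_{U(\mathfrak L_+)}M\cong U(\mathfrak n)\otimes M.$$
Induction on the PBW degree shows that this module is smooth and that $\mathfrak L_+$ preserves its PBW filtration. The vacuum module is $V=\operatorname{Ind}\mathbb C=U(\mathfrak n)|0\rangle$.

For $X=t^{-n}p(v)a\in\mathfrak n$, define
$$X^{\rm out}=(t-x)^{-n}p(v)a,\qquad X^{\rm in}=(t-x)^{-n}p(1-u)a,$$
expanded in nonnegative powers of $x$ and of $t$, respectively. Both assignments come from maps of differential algebras, so they are dg Lie homomorphisms. For smooth $W$, they give actions of $\mathfrak n$ on $W\{\!\{x\}\!\}$ and on $\mathbb C\{\!\{x\}\!\}\otimes W$. Since $V$ is free over $U(\mathfrak n)$, the rules
$$Y(|0\rangle,x)=\mathrm{id},\qquad Y(Xb,x)=X^{\rm out}Y(b,x)-(-1)^{|X||b|}Y(b,x)X^{\rm in}$$
define a chain map $V\to\operatorname{Hom}(W,W\{\!\{x\}\!\})$.

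This is the map of [AKY, §2.5], with $X_+=X^{\rm out}$ and $X_-=-X^{\rm in}$. (For higher poles, their rule $\partial_z\mapsto\partial_x$ should be read with a minus sign.) The recursion is equivalent to
$$\mathbf Y\circ(X^{\rm in}\otimes1+1\otimes X)=X^{\rm out}\circ\mathbf Y.\tag{2}$$

### 2.2 Configuration algebras

Let $\Delta_N$ be the algebraic simplex whose vertices are the total orders $\sigma$ on $\{1,\dots,N\}$. Let $u_\sigma$ be its barycentric coordinates and $\Lambda_N$ its algebra of polynomial forms. Write $[i\prec j]$ for the face spanned by the orders in which $i$ precedes $j$, and put $v_{ij}=\sum_{\sigma\in[i\prec j]}u_\sigma$.

With $B_N=\mathbb C[z_i,(z_i-z_j)^{-1}]$, the algebra of [AKY, §4.2] is
$$A_N=\{\omega\in B_N\otimes\Lambda_N:\ \omega|_{[i\prec j]}\text{ has no pole along }z_i=z_j,\ \text{for all }i\ne j\}.$$

We write $w$ for both the last label and the last coordinate of $A_{N+1}$. Forgetting $w$ gives an affine map $\pi:\Delta_{N+1}\to\Delta_N$ and makes $A_{N+1}$ an $A_N$-algebra. Let $\sigma_k^-$ and $\sigma_k^+$ be obtained from $\sigma$ by inserting $w$ immediately before and immediately after $k$. Define maps $\mathbb A^1\times\Delta_N\to\Delta_{N+1}$ by
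$$p_k=\sum_\sigma u_\sigma\bigl((1-v)\sigma_k^-+v\sigma_k^+\bigr),\qquad p_\infty=\sum_\sigma u_\sigma\bigl((1-v)(w,\sigma)+v(\sigma,w)\bigr).$$
Then
$$p_k^*v_{kw}=v,\qquad p_k^*v_{iw}=v_{ik}\ \ (i\ne k),\qquad p_\infty^*v_{iw}=v.\tag{3}$$

Laurent expansion in $t=w-z_k$, combined with $p_k^*$, gives the $A_N$-algebra map $\iota_k:A_{N+1}\to A_N\{\!\{t\}\!\}$ of [AKY, §5.1]. It respects the pole conditions for the following reason. New poles along $z_i=z_k$ arise only from poles along $w=z_i$, and $p_k$ puts $w$ and $k$ on the same side of $i$.

The collision map $\iota:A_N\to A_{N-1}\{\!\{x\}\!\}$ is $\iota_{N-1}$ with $z_N$ in the role of $w$.

### 2.3 Global algebras

**Setting (L).** Let $K_N\subset A_{N+1}$ consist of the elements vanishing at $w=\infty$, with $\partial=\partial_w$. Thus $K_0=0$. Expansion in $w^{-1}$, combined with $p_\infty^*$, gives
$$\iota_\infty:K_N\to w^{-1}A_N[[w^{-1}]]\otimes\Omega_0.$$
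Indeed, the restrictions to $v=0,1$ have no poles in $w$ and vanish at infinity, so they are zero.

A *module at infinity* is a dg $\mathfrak n$-module $Q$ such that, for each $q\in Q$ and $a\in R$, the space $t^{-n}\Omega_0\otimes a$ kills $q$ for large $n$. Then $L(K_N)$ acts on $A_N\otimes Q$ through $\iota_\infty$, with $t=w$.

**Setting (C).** The marked points move in an affine open $\Sigma_0\subset\Sigma$ with an étale coordinate $z$. Define $A_N$ as above, where $B_N$ is now the ring of functions on $\Sigma_0^N$ minus the diagonals.

Choose an affine open $\Sigma_1$ with $\Sigma=\Sigma_0\cup\Sigma_1$, and put $\Sigma_{01}=\Sigma_0\cap\Sigma_1$. For $O\in\{\Sigma_0,\Sigma_1,\Sigma_{01}\}$, define $A_{N+1}(O)$ likewise, with $w$ ranging over $O$. Put
$$K_N=\{\omega\in A_{N+1}(\Sigma_{01})[s,ds]:\ \omega|_{s=0}\in A_{N+1}(\Sigma_0),\ \omega|_{s=1}\in A_{N+1}(\Sigma_1)\}.$$
This is the Thom–Sullivan complex of the cover. In particular, $K_0$ models $R\Gamma(\Sigma,\mathcal O)$. The map $\iota_k$ sets $s=0$, expands in $t=z(w)-z(z_k)$, and applies $p_k^*$.

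### 2.4 Derived coinvariants

In both settings, $\mathfrak a_N=L(K_N)$ acts through the expansion maps on
$$P_N=A_N\otimes Q\otimes W_1\otimes\cdots\otimes W_N.$$
The underived coinvariants are $P_N/\mathfrak a_NP_N$. The derived coinvariants are the Chevalley–Eilenberg chain complex
$$F_N=C(\mathfrak a_N;P_N)=\operatorname{Sym}_{A_N}(\mathfrak a_N[1])\otimes_{A_N}P_N,$$
and $c_N:P_N\to F_N$ is the inclusion.

Forgetting the point $N$ gives a map $\mathfrak a_{N-1}\to\mathfrak a_N$. It commutes with expansion at the other points, and its image has no pole at $z_N$. So when $W_N=V$, the assignment $m\mapsto m\otimes|0\rangle$ induces the chain map $j$. We also write $\iota$ for the induced map
$$A_N\otimes_{A_{N-1}}F_{N-1}\to F_{N-1}\{\!\{x\}\!\},$$
and we extend $\mathbf Y$ to an $\iota$-semilinear map $P_N\to P_{N-1}\{\!\{x\}\!\}$.

## 3. Partial fractions

Call a map of dg $A$-modules a *pure equivalence* if it is a quasi-isomorphism after tensoring over $A$ with any dg module. Pure equivalences satisfy two-out-of-three and are stable under base change. They are stable under tensor powers and retracts, hence under $\operatorname{Sym}_A^n$.

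We begin in setting (L). Let $E_k\subset K_N$ consist of the elements with no pole along $w=z_i$ for $i>k$. Thus $E_0=0$ and $E_N=K_N$.

Fix $k\ge1$. For distinct $i,j\le N$, define faces of $\Delta_{N+1}$ by
$$G_{ik}=[i\prec k]\cap[i\prec w],\qquad G_{ki}=[k\prec i]\cap[w\prec i]\qquad\text{for }i<k,$$
and $G_{ij}=[i\prec j]$ in all other cases. They satisfy
$$\pi(G_{ij})\subset[i\prec j],\qquad \sigma_k^\pm\in G_{ij}\ \text{ for every }\sigma\in[i\prec j].\tag{4}$$

Let $\widetilde D\subset B_N\otimes\Lambda_{N+1}$ consist of the forms whose restriction to each $G_{ij}$ has no pole along $z_i=z_j$. Let $D\subset\widetilde D$ consist of those vanishing on $[w\prec k]$ and $[k\prec w]$.

**Lemma 4.**

*(i) Taking the polar part at $w=z_k$ identifies $E_k/E_{k-1}$ with $t^{-1}D[t^{-1}]$.*

*(ii) The map $p_k^*:D\to A_N\otimes\Omega_0$ is an $A_N$-linear homotopy equivalence.*

*(iii) $D$ is flat as a graded $A_N$-module.*

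*Proof.* (i) The kernel of the polar part map on $E_k$ is $E_{k-1}$. The polar part of $\omega\in E_k$ vanishes on $[w\prec k]$ and $[k\prec w]$. Expansion creates new poles only along $z_i=z_k$ with $i<k$. On $G_{ik}$ and $G_{ki}$, the form $\omega$ has no pole along either $z_i=z_k$ or $w=z_i$. Hence its polar part has coefficients in $D$.

For surjectivity, let $0\ne\eta\in t^{-1}D[t^{-1}]$. We induct on the number of faces on which $\eta$ is nonzero. Let $T$ be a minimal such face. Call two labels *comparable* if they have the same relative order at all vertices of $T$. Since $\eta|_T\neq0$, the labels $k$ and $w$ are incomparable.

The form $\eta|_T$ is a sum of terms $f\otimes\lambda$ with the following properties. The form $\lambda$ vanishes on all proper faces of $T$, and $f\in t^{-1}B_N[t^{-1}]$ has no pole along $z_i=z_j$ whenever $T\subset G_{ij}$.

Let $C_T$ be the localization of $\mathbb C[z_1,\dots,z_N,w]$ at

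* the $z_i-z_j$ with $i,j$ incomparable, and
* the $w-z_i$ with $i<k$ and $i,w$ incomparable.

Every $z_i-z_j$ allowed in a denominator of $f$ is a unit in $C_T/(t)$. This is immediate except for $z_i-z_k$ with $i<k$. In that case, suppose $i$ were comparable with both $k$ and $w$. It cannot lie between them, because they are incomparable. So $T\subset G_{ik}$ or $T\subset G_{ki}$, and the denominator is not allowed. Thus, for an allowed denominator, one of $z_i-z_k$ and $z_i-w$ is a unit of $C_T$. These two agree modulo $t$.

It follows that $f$ is the polar part of some $\tilde f\in C_T[t^{-1}]$. Subtracting its polynomial part in $w$, we may assume that $\tilde f$ vanishes at infinity.

Compatible polynomial forms on a subcomplex of a simplex extend to the simplex [FHT, §10]. Hence $\lambda$ extends to a form $\tilde\lambda$ vanishing on all faces not containing $T$. If $\tilde f$ has a pole along a diagonal, then neither of the two corresponding faces contains $T$. Therefore $\tilde f\otimes\tilde\lambda\in E_k$.

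Subtract the polar parts of these elements from $\eta$. The result vanishes on $T$ and is unchanged on faces not containing $T$. Since $\eta$ was nonzero on every face containing $T$, the induction applies.

(ii) Let $q=(v_{kw},\pi):\Delta_{N+1}\to\mathbb A^1\times\Delta_N$, so that $qp_k=\mathrm{id}$. By (4), the maps $p_k^*$ and $q^*$ carry $D$ and $A_N\otimes\Omega_0$ into each other.

Again by (4), $p_kq$ preserves every $G_{ij}$. It also preserves $[w\prec k]$ and $[k\prec w]$, and $\pi p_kq=\pi$. Faces are affine subspaces, so the straight-line homotopy from $p_kq$ to the identity has the same properties. Pulling back along it and integrating over the parameter gives an $A_N$-linear homotopy on $D$ from $q^*p_k^*$ to the identity.

(iii) Use as coordinates on $\Delta_{N+1}$ the map $\pi$ and the $u_\tau$ for which $\tau$ is not of the form $\sigma_k^-$. By (4), $G_{ij}$ is the product of $[i\prec j]\subset\Delta_N$ with a coordinate subspace.

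Expand in monomials in these $u_\tau$ and $du_\tau$. This writes $\widetilde D$ as a direct sum of shifts of modules $A^S$. Here $S$ is a set of ordered pairs, and $A^S$ is defined like $A_N$, imposing only the conditions for $(i,j)\in S$.

The function $u_\sigma$ vanishes on every face not containing $\sigma$. Hence
$$A^S[u_\sigma^{-1}]=A_N[u_\sigma^{-1}]\bigl[(z_i-z_j)^{-1}:\ \sigma\in[i\prec j],\ (i,j)\notin S\bigr].$$
Indeed, for the indicated pairs we have $u_\sigma/(z_i-z_j)\in A^S$. Conversely, multiplying an element of $A^S$ by $u_\sigma$ and by high powers of these differences gives an element of $A_N$. Since $\sum u_\sigma=1$, the module $A^S$ is flat. So $\widetilde D$ is flat.

Let $r_-$ be the affine retraction onto $[w\prec k]$ sending each vertex $\tau$ outside that face to $(\pi\tau)_k^-$. Define $r_+$ onto $[k\prec w]$ similarly. Both satisfy $\pi r_\pm=\pi$ and preserve every $G_{ij}$. Thus
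$$\omega\mapsto\omega-v_{wk}\,r_-^*\omega-v_{kw}\,r_+^*\omega$$
is a projector of graded $A_N$-modules from $\widetilde D$ onto $D$. ∎

Let $\mathrm{pol}:\mathfrak a_N\to A_N\otimes\mathfrak n^{\oplus N}$ collect the polar parts of $\iota_1,\dots,\iota_N$. It vanishes on $A_N\otimes\mathfrak a_0$.

**Proposition 5.** *In both settings, $A_N\otimes\mathfrak a_0[1]\to\operatorname{Cone}(\mathrm{pol})$ is a pure equivalence. In particular, in setting (L), $\mathrm{pol}$ is a pure equivalence.*

*Proof.* In setting (L), $t^{-1}D[t^{-1}]$ is free over $\mathbb C[\partial]$ on $t^{-1}D$. So Lemma 4(i) gives exact sequences
$$0\to L(E_{k-1})\to L(E_k)\to D\otimes R\to0.$$
Filter the cone by the subcomplexes $\operatorname{Cone}(L(E_k)\to A_N\otimes\mathfrak n^{\oplus k})$. The $k$th quotient is the cone of $p_k^*\otimes\mathrm{id}_R$. By Lemma 4, it is contractible and flat as a graded module. After tensoring with any dg module, the filtration therefore remains a finite filtration with acyclic quotients. This proves the claim.

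In setting (C), define $E_k\subset K_N$ and $E_k(O)\subset A_{N+1}(O)$ by the same pole conditions. The proof of Lemma 4 applies with two changes.

* In (i), $C_T$ is the ring of functions on the complement of the indicated diagonals in $\Sigma_0^N\times O$. This variety is affine, so every polar part along $w=z_k$ is attained. There is no condition at infinity.
* In (iii), work locally on $\Sigma_0^N$, and replace $z_i-z_j$ by a local equation of the diagonal.

Thus $E_k(O)/E_{k-1}(O)$ is $t^{-1}D[t^{-1}]$ for $O=\Sigma_0$. For both $O=\Sigma_1$ and $O=\Sigma_{01}$, it is $t^{-1}D'[t^{-1}]$, where $D'$ is the localization of $D$ to $z_k\in\Sigma_{01}$. The Thom–Sullivan construction is exact, so
$$E_k/E_{k-1}\cong t^{-1}D[t^{-1}]\ \oplus\ t^{-1}D'[t^{-1}]\otimes(s,ds),$$
where $(s,ds)$ is the ideal in $\mathbb C[s,ds]$. The second summand is flat and contractible. The preceding argument now shows that $L(E_0)[1]\to\operatorname{Cone}(\mathrm{pol})$ is a pure equivalence.

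Finally, $A_N\otimes K_0\to E_0$ is an $A_N$-linear homotopy equivalence. To see this, use the straight-line homotopy of $\Delta_{N+1}$ onto the section $\sigma\mapsto(w,\sigma)$ of $\pi$. It preserves $[i\prec j]$ for all $i,j\le N$. ∎

**Comparison with [AKY].** By Proposition 5, $\mathfrak a_N$ is K-flat over $A_N$: tensoring with it preserves acyclic modules. The same holds for its symmetric powers. Thus the standard resolution $U(\mathfrak a_N)\otimes_{A_N}\operatorname{Sym}(\mathfrak a_N[1])\to A_N$ is K-flat over $U(\mathfrak a_N)$, and $F_N$ computes $A_N\otimes^{\mathbb L}_{U(\mathfrak a_N)}P_N$. Induction from regular currents needs no deriving, by PBW. So for induced modules, $F_N$ is the derived tensor product proposed in [AKY, §5.3].

## 4. Propagation of vacua

**Lemma 6.** *Let $J\subset\{1,\dots,N\}$, and suppose $W_k=\operatorname{Ind}M_k$ for $k\in J$. Let $P^J\subset P_N$ be obtained by replacing these $W_k$ by $M_k$. Let $\mathrm{pol}_J$ collect the polar parts at $J$.*

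*Suppose $\mathfrak h\to\mathfrak a_N$ is a map of dg Lie algebras over $A_N$, that $\mathrm{pol}_J$ vanishes on its image, and that $\mathfrak h[1]\to\operatorname{Cone}(\mathrm{pol}_J)$ is a pure equivalence. Then $C(\mathfrak h;P^J)\to F_N$ is a quasi-isomorphism.*

*Proof.* The algebra $\mathfrak h$ acts by regular currents at $J$, so it preserves $P^J$. Filter both complexes by the symmetric degree plus the total PBW degree at $J$. These filtrations are exhaustive and bounded below.

The bracket term of the differential lowers the filtration. In the action term, only multiplication by the polar parts at $J$ survives in the associated graded. The associated graded map is therefore
$$\operatorname{Sym}_{A_N}(\mathfrak h[1])\otimes_{A_N}P^J\longrightarrow\operatorname{Sym}_{A_N}(\operatorname{Cone}(\mathrm{pol}_J))\otimes_{A_N}P^J.$$
It is a quasi-isomorphism by purity. ∎

**Proof of Theorem 2(a).** Take $J=\{1,\dots,N\}$ and $\mathfrak h=A_N\otimes\mathfrak a_0$, and use Proposition 5. ∎

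**Proof of Theorem 1(a).** Take $J=\{N\}$ and $\mathfrak h=A_N\otimes_{A_{N-1}}\mathfrak a_{N-1}$. Consider
$$\operatorname{Cone}(\mathfrak h\to A_N\otimes\mathfrak n^{\oplus(N-1)})\longrightarrow\operatorname{Cone}(\mathfrak a_N\to A_N\otimes\mathfrak n^{\oplus N}).$$
By Proposition 5 for $N-1$ and for $N$, both sides receive compatible pure equivalences from $A_N\otimes\mathfrak a_0[1]$. So this map is a pure equivalence.

Both sides contain the subcomplex $A_N\otimes\mathfrak n^{\oplus(N-1)}$ as a graded direct summand. Dividing by it shows that $\mathfrak h[1]\to\operatorname{Cone}(\mathrm{pol}_{\{N\}})$ is a pure equivalence. Lemma 6 applies, and $C(\mathfrak h;P^J)=A_N\otimes_{A_{N-1}}F_{N-1}$. ∎

## 5. Collisions on the line

The following lemma is used in both settings. We keep the notation of Theorem 1.

**Lemma 7.** *Let $\mathfrak f$ be a dg Lie algebra over $\mathbb C$, with homomorphisms to $\mathfrak a_N$ and to $\mathfrak a_{N-1}[[x]]$. Put $I=A_N\otimes U(\mathfrak f)\otimes\mathbf W$. Let*
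$$\alpha:I\to P_N,\qquad\beta:I\to P_{N-1}\{\!\{x\}\!\}$$
*be the $\mathfrak f$-module maps whose restrictions to $A_N\otimes\mathbf W$ are insertion of the vacuum and $\iota$, respectively. Then $\iota j^{-1}c_N\alpha\simeq c_{N-1}\beta$.*

*Proof.* The maps $\alpha,\beta$ induce chain maps $\alpha_*,\beta_*$ from $C(\mathfrak f;I)$ to $F_N$ and $F_{N-1}\{\!\{x\}\!\}$. On the subcomplex $A_N\otimes\mathbf W$ they are given by $j$ and $\iota$. So $\iota j^{-1}\alpha_*\simeq\beta_*$ on that subcomplex.

Since $I$ is free over $U(\mathfrak f)$, the inclusion of that subcomplex is a homotopy equivalence. Hence the two maps are homotopic on all of $C(\mathfrak f;I)$. Restrict to $I$. ∎

For the rest of this section we are in setting (L). As in [AKY, §5.2], there are dg Lie homomorphisms
$$g_k:\mathfrak n\to\mathfrak a_N,\qquad t^{-n}p(v)a\mapsto(w-z_k)^{-n}p(v_{kw})a.$$
By (3), $g_k(X)$ acts at the point $k$ as $X$, and at the other finite points by regular currents.

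**Lemma 8.** *For $X\in\mathfrak n$, we have $\mathbf Y\circ g_N(X)=g_{N-1}(X^{\rm out})\circ\mathbf Y$ as maps $P_N\to P_{N-1}\{\!\{x\}\!\}$.*

*Proof.* Let $X=t^{-n}p(v)a$. At a point $i\le N-2$, the element $g_N(X)$ acts by $(t+z_i-z_N)^{-n}p(v_{Ni})a$. By (3), $\iota$ turns this into the Taylor expansion in $t$ and $x$ of
$$(t+z_i-z_{N-1}-x)^{-n}p(v_{N-1,i})a.$$
This is the action of $g_{N-1}(X^{\rm out})$ at $i$. At infinity, both actions are the expansion of $(w-z_{N-1}-x)^{-n}p(v)a$ in $w^{-1}$. All these operators commute with $\mathbf Y$.

At the point $N-1$, we have $\iota(v_{N,N-1})=1-u$, so $\iota$ turns the action of $g_N(X)$ into $X^{\rm in}$. At the point $N$, the action is $X$. The remaining terms therefore match by (2). ∎

**Proof of Theorem 1(b) in setting (L).** Apply Lemma 7 with $\mathfrak f=\mathfrak n$ and the homomorphisms $g_N$ and $X\mapsto g_{N-1}(X^{\rm out})$. The map $\alpha$ is an isomorphism, because it induces the evident identification on associated gradeds for the PBW filtration. Lemma 8 gives $\beta=\mathbf Y\alpha$. ∎

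**Proof of Theorem 2(b).** Put
$$P^{(k)}=A_N\otimes Q\otimes W_1\otimes\cdots\otimes W_k\otimes M_{k+1}\otimes\cdots\otimes M_N.$$
This subcomplex is stable under $g_k(\mathfrak n)$. The PBW filtration at $k$ shows that the action map $U(\mathfrak n)\otimes P^{(k-1)}\to P^{(k)}$ is an isomorphism. Therefore
$$P^{(k)}=P^{(k-1)}\oplus g_k(\mathfrak n)P^{(k)}$$
as dg $A_N$-modules. Let $s_k$ be the projection to the first summand, and define
$$\Phi_N=s_1s_2\cdots s_N.$$
Concretely, one moves all lowering operators off the point $N$, then off the point $N-1$, and so on.

By freeness, $P^{(k-1)}\to C(\mathfrak n;P^{(k)})$ is a homotopy equivalence. It has the left inverse $s_k$, extended by zero in positive symmetric degree. Mapping to $F_N$ through $g_k$ gives $c_Ns_k\simeq c_N$ on $P^{(k)}$. Hence $e\Phi_N\simeq c_N$.

Now let $M_N=\mathbb C$. We compare $\iota\Phi_N$ and $\Phi_{N-1}\mathbf Y$ on the two summands of $P_N$.

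On $g_N(\mathfrak n)P_N$, the first map vanishes by definition. The second vanishes by Lemma 8, because $\Phi_{N-1}$ kills $g_{N-1}(\mathfrak n)P_{N-1}$ and each coefficient in $x$ is a finite sum.

On $P^{(N-1)}=A_N\otimes_{A_{N-1}}P_{N-1}$, the operators $g_k(X)$ with $k<N$ act by extension of scalars, because regular currents kill $|0\rangle$. So there $\Phi_N=1\otimes\Phi_{N-1}$, while $\mathbf Y=\iota$. The two maps agree. ∎

**Corollary 9 (arbitrary sequences of collisions).** *In setting (L), $\Phi_N$ is independent of the numbering of the points up to homotopy. For any sequence of collisions of vacuum points with other marked points, the iterated expansion of $\Phi_N$ is homotopic to the corresponding composite of state-field maps, followed by the map $\Phi$ for the remaining points.*

*Proof.* The maps $c_N$ and $e$ do not depend on the numbering, and $e$ is a homotopy equivalence. This proves the first claim. Theorem 2(b) therefore holds up to homotopy for any such pair of points. These homotopies compose, because $W\mapsto W\{\!\{x\}\!\}$ preserves homotopies. ∎

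In particular, the correlators of
$$Y(b,x)Y(b',y)m,\qquad(-1)^{|b||b'|}Y(b',y)Y(b,x)m,\qquad Y(Y(b,x')b',y)m$$
are homotopic to three expansions of one chain map. This is locality and associativity for cochain-level correlators.

## 6. Collisions on an arbitrary curve

We prove Theorem 1(b) in setting (C). The homomorphisms $g_k$ are no longer available. We replace them by a linear lift of polar parts, and then deform its regular part to zero.

**Step 1: lifting polar parts.** By the proof of Proposition 5, the polar part map
$$K_1\to\mathcal O(\Sigma_0)\{\!\{t\}\!\}_-$$
is surjective, and its kernel is quasi-isomorphic to $\mathcal O(\Sigma_0)\otimes K_0$. The kernel has no cohomology in degree $2$, and the target has cohomology only in degree $1$. So the map is also surjective on cohomology. It therefore has a section that is a chain map over $\mathbb C$.

Restrict this section to obtain $\gamma:\mathbb C\{\!\{t\}\!\}_-\to K_1$. Then
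$$\iota_1\gamma(f)=f+\rho(f),\qquad\rho:\mathbb C\{\!\{t\}\!\}_-\to\mathcal O(\Sigma_0)\{\!\{t\}\!\}_+.$$
The source of $\rho$ has cohomology only in degree $1$, and its target only in degree $0$. Hence $\rho=dh+hd$ for some $h$.

Introduce a parameter $r$ and put $\rho_r=r\rho+dr\,h$. This is a chain map into $\mathbb C[r,dr]\otimes\mathcal O(\Sigma_0)\{\!\{t\}\!\}_+$, with $\rho_0=0$ and $\rho_1=\rho$. From now on we tensor all these maps with $\mathfrak g$.

**Step 2: applying Lemma 7.** Let $\mathfrak f$ be the free dg Lie algebra on the complex $\mathfrak n$. Map $X\in\mathfrak n$

* to $\mathfrak a_N$, by pulling back $\gamma(X)$ along the pair $(z_N,w)$;
* to $\mathfrak a_{N-1}[[x]]$, by pulling back $e^{x\partial_z}\gamma(X)$ along $(z_{N-1},w)$.

Here $\partial_z$ differentiates in the marked point. Lemma 7 provides $\alpha$ and $\beta$.

The algebra $U(\mathfrak f)$ is the tensor algebra on $\mathfrak n$, and the polar part of $\gamma(X)$ is $X$. By PBW, the restriction of $\alpha$ to symmetric tensors is a filtered isomorphism onto $P_N$. Let $\theta:P_N\to I$ be its inverse. Then
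$$\iota j^{-1}c_N\simeq c_{N-1}\beta\theta.$$
It remains to show that $\beta\theta\simeq\mathbf Y$ on $\mathbf W\otimes V$.

**Step 3: removing the regular part.** For $\xi=f(z,t)p(v)a\in\mathcal O(\Sigma_0)\{\!\{t\}\!\}\otimes\mathfrak g$, put
$$\xi^{\rm at}=f(z+x,t)p(v)a,\qquad \xi^{\rm in}=f(z+x,t-x)p(1-u)a,\qquad \xi^{\rm out}=f(z+x,t-x)p(v)a.$$
Here $z$ denotes the point $z_{N-1}$, and the shift by $x$ means Taylor expansion. Negative powers of $t-x$ are expanded as in §2.1. For $\xi=X\in\mathfrak n$ these are $X$, $X^{\rm in}$ and $X^{\rm out}$.

Extend scalars along $\iota$ to $\widehat A=A_{N-1}\{\!\{x\}\!\}$, and let $\xi=X+\rho(X)$. By (3), the generator $X\in\mathfrak f$ acts by
$$X^{\rm far}+\xi^{\rm in}\otimes1+1\otimes\xi^{\rm at}\quad\text{on }\widehat A\otimes\mathbf W\otimes V,$$
and by
$$X^{\rm far}+\xi^{\rm out}\quad\text{on }P_{N-1}\{\!\{x\}\!\}.$$
The term $X^{\rm far}$ is the action at the points $1,\dots,N-2$. As in Lemma 8, it is given by the same Taylor series in both formulas and commutes with $\mathbf Y$.

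Now tensor with $\mathbb C[r,dr]$, and replace $\xi$ by $\xi_r=X+\rho_r(X)$, leaving $X^{\rm far}$ unchanged. Since $\mathfrak f$ is free and $\rho_r$ is a chain map, these formulas still define dg actions. They give maps $\alpha_r$ and $\beta_r$ on $\widehat A[r,dr]\otimes U(\mathfrak f)\otimes\mathbf W$.

The polar part of $\xi_r^{\rm at}$ is still $X$. So $\alpha_r$ is invertible on symmetric tensors; call the inverse $\theta_r$. We obtain a chain map
$$\beta_r\theta_r:\mathbf W\otimes V\to\mathbb C[r,dr]\otimes P_{N-1}\{\!\{x\}\!\}.$$
At $r=1$ it equals $\beta\theta$. At $r=0$, equation (2) says that $\mathbf Y$ intertwines the two actions. Hence $\beta_0=\mathbf Y\alpha_0$ and $\beta_0\theta_0=\mathbf Y$. Integration over $r\in[0,1]$ gives the required homotopy. ∎

## 7. Derived and underived coinvariants compared

**Proof of Theorem 3.** Fix $k$ and $X=t^{-n}p(v)a\in\mathfrak n$. It suffices to find an element of $\mathfrak a_N$ whose expansion is $X$ at $k$ and zero at every other point, including infinity.

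For an order $\sigma$ on $N$ labels, let $y_\sigma^\pm$ be the barycentric coordinate of $\sigma_k^\pm$. Choose polynomials $\varphi_\sigma$ on $\Delta_N$ with $\sum_\sigma\varphi_\sigma u_\sigma^2=1$; they are obtained by expanding $(\sum u_\sigma)^{N!+1}=1$. Pull them back along $\pi$, and put
$$\lambda_0=\sum_\sigma\varphi_\sigma\,y_\sigma^-y_\sigma^+,\qquad\lambda_1=\sum_\sigma\varphi_\sigma\,(y_\sigma^-dy_\sigma^+-y_\sigma^+dy_\sigma^-).$$
Both forms vanish on $[w\prec k]$ and $[k\prec w]$. Since $p_k^*y_\sigma^-=(1-v)u_\sigma$ and $p_k^*y_\sigma^+=vu_\sigma$, we have
$$p_k^*\lambda_0=v(1-v),\qquad p_k^*\lambda_1=dv.$$

Let $i\ne k$. Then $p_i^*y_\sigma^-\neq0$ only if $i$ immediately precedes $k$ in $\sigma$, and $p_i^*y_\sigma^+\ne0$ only if $i$ immediately follows $k$. For $p_\infty$, the corresponding conditions are that $k$ be first and that $k$ be last. In each case the two conditions are incompatible. So $p_i^*$ and $p_\infty^*$ kill $\lambda_0$ and $\lambda_1$.

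Write $p=f_0(v)\,v(1-v)+f_1(v)\,dv$. The required element is
$$(w-z_k)^{-n}\bigl(f_0(v_{kw})\lambda_0+f_1(v_{kw})\lambda_1\bigr)a.\qquad∎$$

Since $V=\mathbb C|0\rangle\oplus\mathfrak nV$, identity (1) therefore sees only the vacuum components of $b$ and $b'$. The derived correlators retain the other components, as the following examples show. Write $J^a=(t^{-1}dv\,a)|0\rangle$.

**The setting of [AKY].** Let $M_1$ be a $\mathfrak g$-module, on which $\mathfrak L_+$ acts by evaluation at $t=v=0$. For $m\in M_1$,
$$\Phi_2(m\otimes J^a)=\frac{dv_{12}}{z_1-z_2}\otimes am.$$
If $am\ne0$, this is a nonzero cohomology class: its polar part has nonzero integral over the interval. The underived coinvariant of the same vector is zero.

**Nonzero level.** Let $R=\mathbb C[\partial]\otimes\mathfrak g\oplus\mathbb C\kappa$, with $\kappa$ central, $\partial\kappa=0$ and $a_{(1)}a'=(a,a')\kappa$ for an invariant form on $\mathfrak g$. Let $Q$ be the exterior algebra on a level parameter $\ell$ of degree one. Let $t^{-1}p\,\kappa$ act by $\ell\int_0^1p$, and let the $\mathfrak g$-valued currents act by zero. Then
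$$\Phi_2(1\otimes J^a\otimes J^{a'})=\pm\,\ell\,(a,a')\frac{dv_{12}}{(z_1-z_2)^2}.$$

**Recovering $Y$.** For a current algebra, grade $V$ by total pole order and take $Q=V/V_{>n}$. At $z_1=0$, the map $b\mapsto\Phi_1(|0\rangle\otimes b)$ is the antipode of $V=U(\mathfrak n)$ followed by projection to $Q$. As $n$ varies, these maps are jointly injective. Hence the identities $\iota\Phi_2=\Phi_1\mathbf Y$ determine the cochain-level state-field map of $V$ uniquely.

## References

Section numbers for [AKY] refer to the arXiv version.

[AKY] L. Alfonsi, H. Kim, C. A. S. Young, *Raviolo vertex algebras, cochains, and conformal blocks*, IMRN 2025, no. 4, rnaf004; arXiv:2401.11917.

[AY] L. Alfonsi, C. Young, *Higher current algebras, homotopy Manin triples, and a rectilinear adelic complex*, J. Geom. Phys. 191 (2023); arXiv:2208.06009.

[BD] A. Beilinson, V. Drinfeld, *Chiral Algebras*, AMS, 2004.

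[CJL] A. Caradot, C. Jiang, Z. Lin, *Differential graded vertex Lie algebras*, arXiv:2312.09710.

[FGY] L. O. Felder, Z. Gui, C. A. S. Young, *Higher chiral algebras in a polysimplicial model*, arXiv:2506.09728.

[FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.

[GW] N. Garner, B. R. Williams, *Raviolo vertex algebras*, arXiv:2308.04414.

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., AMS, 1998.

[LYZ] S. Li, P. Yang, J. Zhou, *On the formality of configuration spaces of $\mathbb R^{n'}\times\mathbb C^n$*, arXiv:2608.28200.
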